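\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, latexsym, enumerate}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\frp}{\mathbin{\Box}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ch}{\mathcal H}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}

\begin{document}

\title[Almost-unimodality of the number of matroids]
{An almost-unimodality theorem for the number of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Welsh conjectured that the number $f(n,r)$ of isomorphism classes of
matroids of rank $r$ on $n$ elements is unimodal in $r$, that is, that
it increases with $r$ until $r$ reaches $n/2$. We prove that, on average
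over $n$, only $O(\log n)$ of these $\lfloor n/2\rfloor$ inequalities
can fail. For every large $n$ they hold up to rank
$(\frac{3-\sqrt5}{2}-o(1))n>0.38n$, and for infinitely many $n$ they
hold up to rank $n/2-2n/\ln n$. The proofs use an upper bound on the
number of matroids of given rank, obtained by counting erections, and
an argument that charges each failure to the growth of a single monotone
function of rank and nullity. By means of the free product we obtain the
same results for simple, connected and irreducible matroids, labelled or
not. The full conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Two conjectures of Welsh date from the beginnings of matroid
enumeration. The first (\cite{we:bnm}) says that the number of
isomorphism classes of matroids is a supermultiplicative function of the
size of the ground set. It was proved by Lemos (\cite{le:nnm}) and by
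Crapo and Schmitt (\cite{crsc:fpm}), who introduced the free product for
the purpose and went on to prove a unique factorization theorem for it
(\cite{crsc:uft}). The second (\cite{we:cpm}) says that the number
$f(n,r)$ of isomorphism classes of matroids of rank $r$ on $n$ elements
is unimodal in $r$. By duality, it amounts to the inequalities
\begin{equation}\label{eq:welsh}
f(n,0)\leq f(n,1)\leq\cdots\leq f(n,\lfloor n/2\rfloor).
\end{equation}
This article concerns the second conjecture. For all $n\leq x$ together
there are about $x^2/4$ inequalities in \eqref{eq:welsh}. Our main
result is that all but $O(x\log x)$ of them are true, and strict.

The catalogue of Mayhew and Royle (\cite{maro:mne}) confirms
\eqref{eq:welsh} for $n\leq9$. For general $n$, Dukes proved the
inequalities up to rank three (\cite{du:ucm}), and he extended the
conjecture to loopless, simple and labelled matroids (\cite{du:nmf}).
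The lower bound of Knuth (\cite{kn:ang}) and of Graham and Sloane
(\cite{grsl:lbc}), compared with the entropy bound of Bansal, Pendavingh
and van der Pol (\cite{bpp:eac}), gives the inequalities up to a rank of
order $n/\log n$. Pendavingh and van der Pol (\cite{pp:nmc}) showed that
almost all matroids have rank $n/2+O(\sqrt n)$. The difficulty in going
further is that, near the middle rank, the best upper and lower bounds
on $\log f(n,r)$ differ by a constant factor (\cite{bpp:onm}), while
consecutive values of $\log f(n,r)$ are expected to differ by a factor
as close to one as $1+2/n$. Our main argument works without closing this
gap.

After recalling the known bounds in Section \ref{sec:prelim}, we count
in Section \ref{sec:erect} the matroids having a given truncation. This
yields an upper bound on the number of matroids of a given rank that
remains effective far from the middle rank. In Section \ref{sec:census}
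we define a {\it census} to be any counting function that agrees with
the number of labelled matroids up to a factor $n^{3n}$. Using the free
product, we show that the numbers of all, of simple, of connected and of
irreducible matroids are censuses, whether or not isomorphic matroids
are identified. All later results hold for every census.

In Section \ref{sec:inv} we study {\it inversions}, that is, pairs of
ranks $p<q\leq n/2$ for which rank $q$ has no more matroids than rank
$p$. We show that, for every large $n$, an inversion has
$p>(\frac{3-\sqrt5}{2}-o(1))n$. Thus more than three quarters of the
inequalities \eqref{eq:welsh} hold for every large $n$. We also show
that an inversion forces a sudden drop in the quantity
$\log f(n,r)/\binom nr$. By a lemma from \cite{bpp:eac}, the labelled
version of this quantity is monotone in both rank and nullity, so drops
forced at different values of $n$ accumulate.

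Section \ref{sec:main} contains the main theorem, which we prove by
adding up these drops along the lines on which nullity minus rank is
constant. It follows that, for almost all $n$, inversions are few and
the two ranks in each are close together. In Section \ref{sec:runs} we
add up the drops along a path chosen to pass through the failures
themselves. This shows that for infinitely many $n$ the inequalities
hold without exception up to rank $n/2-2n/\ln n$.

We do not prove the whole of \eqref{eq:welsh} for any large $n$. We
conclude by indicating the kind of estimate that is missing.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base two and $\ln$ for the natural
logarithm. We denote by $m(n,r)$ the number of matroids of rank $r$ on
the set $[n]=\{1,\dots,n\}$. For rank $a$ and nullity $b$, we set
$$
\delta(a,b)=\frac{\log\,(m(a+b,a)+1)}{\binom{a+b}{a}}
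\qquad\text{and}\qquad g(a,b)=-\ln\delta(a,b).
$$
Duality gives $\delta(a,b)=\delta(b,a)$. A family of $r$-subsets of
$[n]$ is {\it stable} if no two of its members have $r-1$ elements in
common, and $s(n,r)$ denotes the number of stable families. For matroid
terminology we follow Oxley \cite{ox:mt}.

We use three known results. The first is Lemmas 2 and 4 of
\cite{bpp:eac}. There, monotonicity in $a$ is deduced from Shearer's
inequality; monotonicity in $b$ follows by duality.

\begin{pro}[\cite{bpp:eac}]\label{pro:mono}
The function $\delta(a,b)$ is nonincreasing, and hence $g(a,b)$ is
nondecreasing, in each variable. Moreover,
$\log\,(m(n,2)+1)\leq(n+1)\log(n+1)$.
\end{pro}

In particular, for all $a\geq2$ and all sufficiently large $b$,
\begin{equation}\label{eq:crude}
\delta(a,b)\leq\delta(2,b)\leq\frac{3\log b}{b}.
\end{equation}

The second result holds because the $r$-sets with a given sum modulo $n$
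form a stable family, and every stable family is the set of nonbases of
a matroid.

\begin{pro}[\cite{kn:ang}, \cite{grsl:lbc}]\label{pro:lower}
If $0<r<n$, then $\log m(n,r)\geq\frac1n\binom nr$.
\end{pro}

The third is the bound of \cite{bpp:onm} on the number of stable sets in
a regular graph, applied to the Johnson graph (see also Section 2 of
\cite{pp:nmc}).

\begin{pro}[\cite{bpp:onm}]\label{pro:stable}
Suppose that $1\leq r\leq n/2$, and let $N=\binom nr$. Then
$$
s(n,r)\leq 2^{N/(n-r+1)}\sum_{i\leq\lceil\sigma N\rceil}\binom Ni,
\qquad\text{where}\quad\sigma=\frac{\ln(r(n-r)+1)}{r(n-r+1)}.
$$
\end{pro}

We also use the elementary inequalities
\begin{equation}\label{eq:elem}
\sum_{i\leq t}\binom Ni\leq\Bigl(\frac{eN}{t}\Bigr)^{t}
\qquad\text{and}\qquad
\ln\frac uv\geq\frac{2(u-v)}{u+v},
\end{equation}
valid for $1\leq t\leq N$ and for $u\geq v>0$, respectively.

\section{Counting erections}\label{sec:erect}

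A matroid $M$ of rank $r$ is an {\it erection} (\cite{cr:eg}) of its
truncation, the matroid whose independent sets are those of $M$ having
at most $r-1$ elements. Pendavingh and van der Pol counted matroids of
fixed rank by describing successive erections (\cite{pp:emf}), and they
counted all matroids by describing each with a stable family and a
little further information (\cite{pp:nmc}). The next proposition
combines these two ideas.

\begin{pro}\label{pro:erect}
Suppose that $3\leq r\leq n/2$, and let $N=\binom nr$. Then
$$
m(n,r)\leq m(n,r-1)\,s(n,r)\sum_{i\leq\tau N}\binom Ni,
\qquad\text{where}\quad\tau=\frac{2}{(r-1)(n-r+1)}.
$$
\end{pro}
\begin{proof}
Let $M$ be a matroid of rank $r$ on $[n]$, and let $\ch$ be the set of
hyperplanes of $M$ that contain an $r$-element circuit. For each
$H\in\ch$ choose such a circuit $C_H$. Every $(r-1)$-subset of $C_H$
spans $H$, so the family $\cc=\{C_H\colon H\in\ch\}$ is stable.

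Call $e\in H\backslash C_H$ {\it loose in} $H$ if $e$ lies in the
closure of no $(r-2)$-subset of $C_H$. In that case, for each of the
$\binom r2$ subsets $J\subseteq C_H$ of size $r-2$, the set
$J\cup\{e\}$ is independent and spans $H$. This set determines $H$, as
its closure, and then $e$, as its only element outside $C_H$. Hence the
number of pairs $(H,e)$ with $e$ loose in $H$ is at most
$$
\binom{n}{r-1}\Big/\binom r2=\tau N.
$$
For $C\in\cc$, let $C'$ be $C$ with its least element removed. Let $\cd$
be the family of all sets $C_H'\cup\{e\}$ with $H\in\ch$ and $e$ loose
in $H$. Then $\cd$ consists of at most $\tau N$ dependent $r$-sets.

It now suffices to show that $M$ is determined by its truncation,
together with $\cc$ and $\cd$. The truncation determines $\cl(J)$
whenever $|J|\leq r-2$. For $C\in\cc$ we have
$$
\cl(C)=\bigcup_{J\subseteq C,\ |J|=r-2}\cl(J)\ \cup\
\{e\notin C\colon C'\cup\{e\}\in\cd\}.
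$$
Indeed, the first term on the right contains every element of $\cl(C)$
that is not loose, and the second contains every loose one. Conversely,
if $C'\cup\{e\}$ is dependent, then $e\in\cl(C')=\cl(C)$. Thus $\ch$ is
determined. Finally, an $r$-set is dependent if and only if it has a
dependent $(r-1)$-subset or is contained in a member of $\ch$.
\end{proof}

The factor $m(n,r-1)$ is too large to be ignored when $r$ is
proportional to $n$. We therefore apply the proposition in small rank
only, and let monotonicity carry the result to all higher ranks.

\begin{thm}\label{thm:upper}
As $b\to\infty$, we have, uniformly for $a\geq\sqrt b$,
$$
\delta(a,b)\leq\frac1b\Bigl(1+O\Bigl(\frac{\log^2b}{\sqrt b}\Bigr)\Bigr).
$$
\end{thm}
\begin{proof}
By Proposition \ref{pro:mono} we may assume that
$a=\lceil\sqrt b\,\rceil$. Let $n=a+b$, $r=a$ and $N=\binom na$. By
\eqref{eq:crude},
$$
\log m(n,a-1)\leq\delta(a-1,b+1)\,\frac{aN}{b+1}
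=O\bigl(Nb^{-3/2}\log b\bigr).
$$
Here $\sigma$ has order $b^{-3/2}\log b$ and $\tau$ has order
$b^{-3/2}$. Hence Proposition \ref{pro:stable} and \eqref{eq:elem} give
$$
\log s(n,a)\leq\frac{N}{b+1}+O\bigl(Nb^{-3/2}\log^2b\bigr)
$$
and
$$
\log\sum_{i\leq\tau N}\binom Ni=O\bigl(Nb^{-3/2}\log b\bigr).
$$
The result follows from Proposition \ref{pro:erect} on adding these
three estimates and dividing by $N$.
\end{proof}

Together with Proposition \ref{pro:lower}, the theorem shows that, as
$b\to\infty$,
\begin{equation}\label{eq:g}
\ln b-o(1)\ \leq\ g(a,b)\ \leq\ \ln(a+b),
\end{equation}
uniformly for $a\geq\sqrt b$.

\section{Censuses and the free product}\label{sec:census}

\begin{dfn}
A {\it census} is a function $F(n,r)$, defined for $2\leq r\leq n-2$,
such that
$$
n^{-3n}\,m(n,r)\leq F(n,r)\leq m(n,r).
$$
\end{dfn}

If $F(n,r)$ is a census, then so is $F(n,n-r)$. Every statement below
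about the increase of a census in the ranks up to $n/2$ thus has a
mirror image about its decrease in the ranks beyond $n/2$.

Recall from \cite{crsc:uft} that the free product $M\frp N$ of matroids
on disjoint sets $S$ and $T$ is the freest matroid on $S\cup T$ whose
restriction to $S$ is $M$ and whose contraction by $S$ is $N$. The
operation is associative and adds ranks. A nonempty matroid is
{\it irreducible} if it is not the free product of two nonempty
matroids. We need the following facts from Sections 4 and 6 of
\cite{crsc:uft}.
\begin{enumerate}[(i)]
\item If $M$ is loopless and has positive rank, then $M\frp N$ is
loopless. If $N$ is isthmusless and has positive nullity, then
$M\frp N$ is isthmusless.
\item A nonempty matroid on $S$ is irreducible if and only if
$\emptyset$ and $S$ are its only {\it free separators}, that is, the
only sets comparable by inclusion with every cyclic flat.
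\item The dual of an irreducible matroid is irreducible. An irreducible
matroid with at least two elements is loopless and isthmusless.
\item A disconnected matroid with no loop and no isthmus is irreducible.
\end{enumerate}

\begin{lem}\label{lem:par}
If $K$ is irreducible and has at least two elements, then every parallel
or series extension of $K$ is irreducible.
\end{lem}
\begin{proof}
By (iii) it is enough to consider the matroid $K'$ obtained by adding
$e'$ in parallel to an element $e$ of the ground set $S$ of $K$. For
each cyclic flat $Z$ of $K$, the closure of $Z$ in $K'$ is a cyclic
flat, equal to $Z\cup\{e'\}$ if $e\in Z$ and to $Z$ otherwise. Hence a
free separator of $K'$ meets $S$ in a free separator of $K$, and by (ii)
the only candidates for a nontrivial one are $\{e'\}$ and $S$. In the
first case every nonempty cyclic flat of $K$ contains $e$, so $\{e\}$ is
a free separator of $K$. In the second case no cyclic flat of $K$ other
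than $S$ contains $e$, so $S\backslash\{e\}$ is a free separator of $K$.
Both conclusions contradict (ii).
\end{proof}

\begin{pro}\label{pro:census}
Let $\mathcal M$ be a class of matroids, closed under isomorphism, that
contains all simple matroids, or all connected matroids, or all
irreducible matroids. Then the number of matroids in $\mathcal M$ of
rank $r$ on $[n]$ is a census, and so is the number of their isomorphism
classes.
\end{pro}
\begin{proof}
Let $2\leq r\leq n-2$. In each case we assign to every matroid $M$ of
rank $r$ on $[n]$ a matroid $M'\in\mathcal M$ of rank $r$ on $[n]$, in
such a way that no $M'$ occurs more than $(2n)^n$ times. This suffices,
because $(2n)^n\,n!\leq n^{3n}$.

For simple matroids, choose a set $A$ of representatives of the parallel
classes of $M$, and form $M'$ from $M|A$ by adding the other elements
freely. Since $r\geq2$, the matroid $M'$ is simple. We recover $M$ from
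$M'$ and the function sending each loop to $0$ and each other element to
its representative.

For connected matroids, list the components of $M$ with the isthmuses
first and the loops last, and let $M'$ be their free product in this
order. If there is only one component, then $M'=M$ is connected.
Otherwise $M'$ is reducible, and by (i) it has no loop and no isthmus,
so it is connected by (iv). We recover $M$ from $M'$ and the function
giving the position in the list of each element's component.

For irreducible matroids, write $M=M_1\frp\cdots\frp M_k$ with all $M_i$
irreducible. Record for each element the index of its factor and, if
that factor has only one element, its rank. There are at most $(2n)^n$
such records. If every factor has one element, then the record
determines $M$, and we let $M'$ be a fixed copy of
$U_{1,2}\oplus U_{r-1,n-2}$, which is irreducible by (iv). Otherwise let
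$K$ be the direct sum of the factors having at least two elements; it is
irreducible by (iii) and (iv). Form $M'$ by adding the remaining
elements to $K$ one at a time, by a parallel extension for a factor of
rank zero and by a series extension for a factor of rank one. Then $M'$
has rank $r$, and it is irreducible by Lemma \ref{lem:par}. Given the
record, we recover $K$ as a minor of $M'$, then the $M_i$, and then $M$.
\end{proof}

\begin{exa}
The function $f(n,r)$ is a census. So is the number of isomorphism
classes of irreducible matroids of rank $r$ on $n$ elements. By Section
7 of \cite{crsc:uft}, the latter number is the dimension, in
characteristic zero, of the space of primitive elements of rank $r$ and
nullity $n-r$ in the minor coalgebra of all matroids. For $n=8$ and
$0\leq r\leq4$, the two sequences are $1,8,58,325,940$ and
$0,0,6,125,629$.
\end{exa}

\section{Inversions}\label{sec:inv}

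From now on $F$ is a census. All constants, including those implicit in
the word ``large'', are independent of $F$.

\begin{dfn}
An {\it inversion of order} $n$ is a pair $(p,q)$ such that
$2\leq p<q\leq n/2$ and $F(n,q)\leq F(n,p)$.
\end{dfn}

\begin{thm}\label{thm:all}
Every inversion $(p,q)$ of order $n$ satisfies
$$
p\geq\frac{3-\sqrt5}{2}\,n-O\bigl(\sqrt n\log^2n\bigr).
$$
In particular, $p>0.38n$ if $n$ is large.
\end{thm}
\begin{proof}
We may assume that $n$ is large. Since
$\binom nq\geq\binom n{p+1}\geq\binom n3$, Proposition \ref{pro:lower}
gives
$$
\log F(n,q)\geq\frac1n\binom{n}{p+1}-3n\log n
\geq\Bigl(1-O\Bigl(\frac{\log n}{n}\Bigr)\Bigr)\frac1n\binom n{p+1}.
$$
On the other hand, $\log F(n,p)\leq\delta(p,n-p)\binom np$. Therefore
$$
\frac{n-p}{p+1}\leq\Bigl(1+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr)\,
n\,\delta(p,n-p).
$$
By \eqref{eq:crude} the right-hand side is $O(\log n)$, so
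$p\geq\sqrt n$ and Theorem \ref{thm:upper} applies. With $z=p/n$, it
yields
$$
(1-z)^2-z\leq O\bigl(n^{-1/2}\log^2n\bigr).
$$
The left-hand side has derivative at most $-2$ on $[0,1/2]$ and vanishes
at $z=(3-\sqrt5)/2=0.3819\ldots$, and the result follows.
\end{proof}

For the census $f$, nothing is lost by leaving out the ranks $0$ and
$1$. We have $f(n,0)=1$ and $f(n,1)=n$. A matroid of rank two may have
any number $j\geq2$ of nonloops, in any number from $2$ to $j$ of
parallel classes, so $f(n,2)\geq\binom n2$. Hence
$f(n,0)<f(n,1)<f(n,2)$ for $n\geq4$. For large $n$, Theorem
\ref{thm:all} shows that $f(n,2)<f(n,q)$ whenever $2<q\leq n/2$.

The next lemma converts an inversion into an increase of $g$.

\begin{lem}\label{lem:jump}
If $(p,q)$ is an inversion of large order $n$, then
$$
g(q,n-q)-g(p,n-p)\ \geq\ \sum_{j=p}^{q-1}\ln\frac{n-j}{j+1}-\frac1{n^2}
\ \geq\ \frac{2(q-p)(n-p-q)}{n+1}-\frac1{n^2}.
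$$
\end{lem}
\begin{proof}
Since $F$ is a census, $m(n,q)\leq n^{3n}m(n,p)$. By Theorem
\ref{thm:all} and Proposition \ref{pro:lower}, the quantity
$\log m(n,p)$ is exponentially large in $n$. Hence
$$
\log\,(m(n,q)+1)\leq\log\,(m(n,p)+1)+3n\log n
\leq(1+n^{-2})\log\,(m(n,p)+1).
$$
In other words,
$\delta(q,n-q)\binom nq\leq(1+n^{-2})\,\delta(p,n-p)\binom np$, and
taking logarithms gives the first inequality. The second follows from
\eqref{eq:elem}, because
$\sum_{j=p}^{q-1}(n-2j-1)=(q-p)(n-p-q)$.
\end{proof}

\begin{cor}
Every inversion $(p,q)$ of large order $n$ satisfies
$(q-p)(n-p-q)<0.35n$.
\end{cor}
\begin{proof}
By \eqref{eq:g}, the left-hand side in Lemma \ref{lem:jump} is at most
$\ln n-\ln(n/2)+o(1)$, and $\frac12\ln2<0.35$.
\end{proof}

\section{Almost-unimodality}\label{sec:main}

So far we have compared upper and lower bounds for one $n$ at a time. We
now use the monotonicity of $g$ to relate different values of $n$. An
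argument that likewise sets aside some values of $n$ is used in Section
13 of \cite{mvg} to locate the rank of matroids with many cyclic flats.

\begin{dfn}
A rank $r$ is {\it exceptional} for $n$ if $p\leq r<q$ for some
inversion $(p,q)$ of order $n$. We denote by $e(n)$ the number of ranks
that are exceptional for $n$.
\end{dfn}

If $2\leq r\leq n/2-1$ and $r$ is not exceptional, then
$$
\max_{2\leq p\leq r}F(n,p)<\min_{r<q\leq n/2}F(n,q),
$$
and in particular $F(n,r)<F(n,r+1)$. Note also that $q-p\leq e(n)$ for
every inversion $(p,q)$ of order $n$.

\begin{pro}\label{pro:line}
Let $x$ be large, and let $k\geq1$. There are at most $18x/k$ pairs
$(n,r)$ such that $x<n\leq2x$, the rank $r$ is exceptional for $n$, and
$n-2r-1=k$. There are none if $k>x$.
\end{pro}
\begin{proof}
By Theorem \ref{thm:all}, such a pair has $r>n/3$, and so $k<n/3<x$. We
therefore assume that $k\leq x$. For integers $a$ with
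$x/3\leq a\leq x$, let
$$
G(a)=g(a,a+k).
$$
The function $G$ is nondecreasing by Proposition \ref{pro:mono}. By
\eqref{eq:g}, its values lie between $\ln(x/3)-o(1)$ and $\ln(3x)$, so
its total increase is less than $3$.

Let $(n,r)$ be one of the pairs to be counted, and choose an inversion
$(p,q)$ of order $n$ with $p\leq r<q$. Then $x/3\leq p<q\leq x$.
Since $n-r-1=r+k$, we have
$$
n-q\leq r+k\leq q+k\qquad\text{and}\qquad n-p\geq r+k\geq p+k.
$$
By monotonicity, $G(q)-G(p)\geq g(q,n-q)-g(p,n-p)$. Moreover,
$n-p-q\geq n/2-r=(k+1)/2$. Lemma \ref{lem:jump} thus gives
\begin{equation}\label{eq:steep}
G(q)-G(p)\geq\frac{(q-p)(k+1)}{n+1}-\frac1{n^2}\geq\frac{(q-p)\,k}{3x}.
\end{equation}

For fixed $k$, the rank $r$ determines $n$. Since
$[r,r+1]\subseteq[p,q]$, the number of pairs is at most the length of
the union of the chosen intervals $[p,q]$. As in the usual proof of the
maximal inequality on the line, pass to a minimal subfamily of these
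intervals with the same union. No point lies in three of its members.
Summing \eqref{eq:steep} over the subfamily, we find that the union has
length at most
$$
\sum(q-p)\leq\frac{3x}{k}\sum\bigl(G(q)-G(p)\bigr)
\leq\frac{3x}{k}\cdot2\cdot3.\qedhere
$$
\end{proof}

\begin{thm}\label{thm:main}
For every census,
$$
\sum_{n\leq x}e(n)=O(x\log x).
$$
In particular, $f(n,r)<f(n,r+1)$ for all but $O(x\log x)$ of the pairs
$(n,r)$ with $n\leq x$ and $0\leq r\leq n/2-1$.
\end{thm}
\begin{proof}
An exceptional rank satisfies $r\leq n/2-1$, that is, $n-2r-1\geq1$.
Summing the bound of Proposition \ref{pro:line} over $k$ gives, for
large $x$,
\begin{equation}\label{eq:dyadic}
\sum_{x<n\leq2x}e(n)\leq18x(1+\ln x).
\end{equation}
The theorem follows on applying this to $x/2$, $x/4$, and so on.
\end{proof}

\begin{cor}
Suppose that $\omega(n)\to\infty$, however slowly. Then
$e(n)\leq\omega(n)\log n$ for all $n$ outside a set of natural density
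zero. For all large $n$ outside this set, at most $\omega(n)\log n$ of
the inequalities \eqref{eq:welsh} fail to hold strictly, and
$$
f(n,p)<f(n,q)\qquad\text{whenever}\quad p+\omega(n)\log n<q\leq n/2.
$$
\end{cor}
\begin{proof}
By \eqref{eq:dyadic}, only $o(x)$ integers $n$ in $(x,2x]$ have
$e(n)>\omega(n)\log n$. The other statements follow from the remarks
after the definition of $e(n)$.
\end{proof}

Values of $n$ for which a fixed proportion of the inequalities could
fail are much rarer still.

\begin{cor}
For each fixed $\varepsilon$ with $0<\varepsilon<1$, the number of
$n\leq x$ such that $e(n)\geq\varepsilon n$ is $O(\log x)$.
\end{cor}
\begin{proof}
Let $x$ be large in terms of $\varepsilon$. If $x<n\leq2x$ and
$e(n)\geq\varepsilon n$, then at least $\varepsilon x/3$ of the
exceptional ranks for $n$ satisfy $n-2r-1\geq\varepsilon x$. By
Proposition \ref{pro:line}, the total number of such pairs $(n,r)$ is at
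most $18x(1+\ln(1/\varepsilon))$. Hence $(x,2x]$ contains at most
$54\varepsilon^{-1}(1+\ln(1/\varepsilon))$ such $n$, a number
independent of $x$.
\end{proof}

\section{Long increasing runs}\label{sec:runs}

Theorem \ref{thm:main} leaves open the possibility that every $n$ has a
few exceptional ranks just beyond the range of Theorem \ref{thm:all}. To
rule this out we follow $g$ along a path that depends on the inversions.

\begin{thm}\label{thm:runs}
Let $x\geq y$ be large integers, and let $4/y\leq\varepsilon\leq1/2$.
Let $W$ be the set of integers $n$ in $[y,x]$ for which $F(n,r)$ is
strictly increasing in the range $2\leq r\leq(1-\varepsilon)n/2$. Then
$$
\sum_{n\in W}\frac1n\geq2\varepsilon\ln\frac xy-2.
$$
\end{thm}
\begin{proof}
We measure subsets of $(0,\infty)$ by $dt/t$, so that an interval
$I=[A,B]$ has measure $|I|=\ln(B/A)$. Let $V$ be the set of integers in
$[y,x]$ that are not in $W$. Since
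$\sum_{n=y}^x1/(n+1)\geq\ln(x/y)-1$, it suffices to show that
\begin{equation}\label{eq:bad}
\sum_{n\in V}\frac1{n+1}\leq(1-2\varepsilon)\Bigl(\ln\frac xy+1\Bigr).
\end{equation}
We may assume that $V$ is nonempty.

For each $n\in V$, choose an inversion $(r,r+1)$ of order $n$ with
$r+1\leq(1-\varepsilon)n/2$, and let $I_n=[A,B]$, where $A=r+1$ and
$B=n-r$. The midpoint of $I_n$ is $z_n=(n+1)/2$, and
\begin{equation}\label{eq:wide}
I_n\supseteq[(1-\varepsilon)z_n,(1+\varepsilon)z_n].
\end{equation}
By Theorem \ref{thm:all} we have $|I_n|<\ln(62/38)<1/2$. By monotonicity
and Lemma \ref{lem:jump},
\begin{equation}\label{eq:step}
g(A,B)-g(A-1,B)\geq g(A,B-1)-g(A-1,B)\geq|I_n|-A^{-2}.
\end{equation}

Let $J_i=[A_i,B_i]$, for $1\leq i\leq\ell$, be those intervals $I_n$
that are maximal under inclusion. None contains another, so we may
number them so that $A_1<\cdots<A_\ell$ and $B_1<\cdots<B_\ell$. Then
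$g(A_{i+1}-1,B_{i+1})\geq g(A_i,B_i)$ for all $i<\ell$, and the
inequalities \eqref{eq:step} telescope:
$$
\sum_{i=1}^\ell|J_i|\leq g(A_\ell,B_\ell)-g(A_1-1,B_1)
+\sum_{i=1}^\ell A_i^{-2}.
$$
Here $A_\ell+B_\ell\leq x+1$, $B_1>y/2$ and $A_1-1>0.38B_1$. Hence, by
\eqref{eq:g},
\begin{equation}\label{eq:total}
\sum_{i=1}^\ell|J_i|\leq\ln(x+1)-\ln\frac y2+o(1)\leq\ln\frac xy+1.
\end{equation}

Now shrink each $J_i$ to
$J_i'=[A_ie^{\varepsilon/2},B_ie^{-\varepsilon/2}]$. Since
$2\varepsilon\leq|J_i|<1/2$, we have
$$
|J_i'|=|J_i|-\varepsilon\leq(1-2\varepsilon)|J_i|.
$$
For $n\in V$, let $K_n=[z_n-\frac14,z_n+\frac14]$. These intervals have
disjoint interiors, and $|K_n|\geq1/(n+1)$ by \eqref{eq:elem}. Because
$y\geq4/\varepsilon$, every $t\in K_n$ satisfies
$|t-z_n|\leq\varepsilon z_n/8$. For $\varepsilon\leq1/2$ it follows that
$$
te^{-\varepsilon/2}\geq(1-\varepsilon)z_n
\qquad\text{and}\qquad
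te^{\varepsilon/2}\leq(1+\varepsilon)z_n.
$$
By \eqref{eq:wide}, we therefore have $K_n\subseteq J_i'$ whenever
$I_n\subseteq J_i$. Thus
$\sum_{n\in V}|K_n|\leq(1-2\varepsilon)\sum_i|J_i|$, and \eqref{eq:bad}
follows from \eqref{eq:total}.
\end{proof}

\begin{cor}
For each fixed $\varepsilon$ with $0<\varepsilon\leq1/2$, the set of $n$
such that
$$
f(n,0)<f(n,1)<\cdots<f(n,\lfloor(1-\varepsilon)n/2\rfloor)
$$
has lower logarithmic density at least $2\varepsilon$. Moreover, for
every large integer $y$ there is an $n$ in $[y,y^2]$ such that
$$
f(n,0)<f(n,1)<\cdots<f\bigl(n,\lfloor n/2-2n/\ln n\rfloor\bigr).
$$
\end{cor}
\begin{proof}
For the first statement, fix $y$ in Theorem \ref{thm:runs} and let
$x\to\infty$. For the second, take $x=y^2$ and $\varepsilon=2/\ln y$.
The sum in the theorem is then at least $2$, so $W$ is nonempty, and
$\varepsilon\leq4/\ln n$ for every $n\in W$.
\end{proof}

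We conclude with what is missing. Monotonicity and \eqref{eq:g} show
that the steps $g(a+1,b)-g(a,b)$ have size $O(1/(a+b))$ on average when
$a$ and $b$ are comparable, but they say little about any one step. If
every such step had this size, then Lemma \ref{lem:jump} would confine
all failures of \eqref{eq:welsh}, for every $n$, to within a bounded
distance of $n/2$. Such an estimate would say that the typical matroids
on $n$ elements can be matched by nearly as rich a supply of matroids on
$n+1$ elements, and we know of no construction that achieves this.

\begin{thebibliography}{99}

\bibitem{bpp:eac}
N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol, \emph{An entropy
argument for counting matroids}, Journal of Combinatorial Theory B
\textbf{109} (2014), 258--262, arXiv:1210.6581.

\bibitem{bpp:onm}
\bysame, \emph{On the number of matroids}, Combinatorica \textbf{35}
(2015), 253--277.

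\bibitem{cr:eg}
H.~Crapo, \emph{Erecting geometries}, Annals of the New York Academy of
Sciences \textbf{175} (1970), 89--92.

\bibitem{crsc:fpm}
H.~Crapo and W.~Schmitt, \emph{The free product of matroids}, European
Journal of Combinatorics \textbf{26} (2005), 1060--1065.

\bibitem{crsc:uft}
\bysame, \emph{A unique factorization theorem for matroids}, Journal of
Combinatorial Theory A \textbf{112} (2005), 222--249.

\bibitem{du:ucm}
W.~M.~B. Dukes, \emph{On a unimodality conjecture in matroid theory},
Discrete Mathematics and Theoretical Computer Science \textbf{5} (2002),
181--190.

\bibitem{du:nmf}
\bysame, \emph{On the number of matroids on a finite set}, S\'eminaire
Lotharingien de Combinatoire \textbf{51} (2004), Article B51g.

\bibitem{grsl:lbc}
R.~L. Graham and N.~J.~A. Sloane, \emph{Lower bounds for constant weight
codes}, IEEE Transactions on Information Theory \textbf{26} (1980),
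37--43.

\bibitem{kn:ang}
D.~E. Knuth, \emph{The asymptotic number of geometries}, Journal of
Combinatorial Theory A \textbf{16} (1974), 398--400.

\bibitem{le:nnm}
M.~Lemos, \emph{On the number of non-isomorphic matroids}, Advances in
Applied Mathematics \textbf{33} (2004), 733--746.

\bibitem{mvg}
\emph{Matroid valuations and the geometry of cyclic flats}, preprint,
arXiv:2612.43490.

\bibitem{maro:mne}
D.~Mayhew and G.~F. Royle, \emph{Matroids with nine elements}, Journal
of Combinatorial Theory B \textbf{98} (2008), 415--431.

\bibitem{ox:mt}
J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University
Press, Oxford, 2011.

\bibitem{pp:nmc}
R.~Pendavingh and J.~van der Pol, \emph{On the number of matroids
compared to the number of sparse paving matroids}, Electronic Journal of
Combinatorics \textbf{22} (2015), Paper 2.51.

\bibitem{pp:emf}
\bysame, \emph{Enumerating matroids of fixed rank}, Electronic Journal
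of Combinatorics \textbf{24} (2017), Paper 1.8.

\bibitem{we:bnm}
D.~J.~A. Welsh, \emph{A bound for the number of matroids}, Journal of
Combinatorial Theory \textbf{6} (1969), 313--316.

\bibitem{we:cpm}
\bysame, \emph{Combinatorial problems in matroid theory}, Combinatorial
Mathematics and its Applications (Oxford, 1969), Academic Press, London,
1971, 291--306.

\end{thebibliography}
\end{document}
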